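\documentclass[twoside,12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{A Hamada formula for orthogonal polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract:}
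We compute the $p$-rank of the incidence matrix between points and
totally singular subspaces of any non-maximal dimension on a smooth
quadric over any finite field of characteristic $p$. For elliptic
quadrics we also treat maximal subspaces. The proof describes the
corresponding codes by direct summands of Frobenius push-forwards.

\section*{Introduction}

Let $V$ be an $N$-dimensional vector space over the field with $q=p^t$
elements. Let $Q$ be a quadratic form on $V$ whose polar bilinear form
is non-degenerate. A subspace of $V$ is \emph{totally singular} if $Q$
vanishes on it. These subspaces form an \emph{orthogonal polar space},
whose \emph{points} are the rational points of the quadric
$X=\{Q=0\}\subset\PP(V)$. We denote by $\rk_r(Q)$ the rank over $\FF_p$
of the incidence matrix between points and totally singular subspaces
of vector dimension $r$.

Set $\epsilon=1$ if $Q$ is hyperbolic, $\epsilon=-1$ if $Q$ is elliptic
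and $\epsilon=0$ if $N$ is odd. Define integers $d_i$, $i\in\ZZ$, by
$$\sum d_iz^i=(1+z+\dots+z^{p-1})^N,$$
and put $D=N(p-1)/2$ and $c=N-r$. Let $A=(A_{ij})_{0\le i,j\le c}$ be
the matrix with entries
$$A_{ij}=d_{pj-i}+d_{p(2c-j)-i}\quad(j<c),\qquad A_{ic}=d_{pc-i}.$$
For $N=2r+2$ we also need the numbers
$$\gamma=\frac12\sum_{i\in\ZZ}(-1)^i(d_{D+pi}-d_{D+pi-1}),\qquad
\mu=\begin{cases}(\gamma+p^r)/2&\text{if }p\ne3,\\
\binom{2r+1}{r}&\text{if }p=3.\end{cases}$$

\begin{Theorem}\label{main}
Let $r\ge1$ and $N\ge2r+2$. Then $\rk_r(Q)=\tr(A^t)-q^{N-1}+\delta$, where
\begin{enumerate}
\item $\delta=\epsilon q^{N/2-1}$ if $N\ge2r+3$,
\item $\delta=-\gamma^t$ if $N=2r+2$ and $Q$ is elliptic,
\item $\delta=2\mu^t-\gamma^t$ if $N=2r+2$ and $Q$ is hyperbolic.
\end{enumerate}
\end{Theorem}

The three cases are proved in Corollaries \ref{c1}, \ref{c2} and
\ref{c3}. The inequality $N\ge2r+2$ holds for all non-maximal totally
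singular subspaces, and also for the maximal ones if $Q$ is elliptic.
Our assumption on $Q$ excludes odd $N$ for $p=2$. In that case the
polar space is isomorphic to a symplectic one and the ranks are known
\cite{CSX2}.

For points and arbitrary $r$-dimensional subspaces of $V$ the $p$-rank
was found by Hamada \cite{Ha} (see also \cite{BS}). It is the trace of
the $t$-th power of $(d_{pj-i})_{0\le i,j\le c}$. So in Hamada's formula
the columns with $j>c$ are deleted, whereas on a quadric they are
reflected in $j=c$. Chandler, Sin and Xiang \cite{CSX1,CSX2} solved the
problem for symplectic polar spaces, where the point set is still the
whole projective space. For quadrics, Blokhuis and Moorhouse \cite{BM}
and Arslan and Sin \cite{AS} computed $p$-ranks of points against
hyperplanes. The problem for totally singular subspaces is recorded as
open in \cite[1.2]{AS} already for the generalized quadrangle $H(3,q^2)$
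(see also \cite[3.6]{Si}). By duality this is case 2 with $N=6$; for
$q=2$ and $q=4$ the theorem gives $21$ and $261$.

We obtain more than the rank: we describe the code $\C_r$ spanned by
the characteristic functions of totally singular $r$-spaces. For this
we construct a subfunctor of the Frobenius push-forward on maximal
Cohen--Macaulay modules over the quadric. Frobenius push-forwards on
quadrics were decomposed into line bundles and spinor bundles by Langer
\cite{La} and Achinger \cite{Ac}, and we use their method of locating
the spinor summands. Our subfunctor is cut out by the higher components
of a lift of $Q$ to Witt vectors, and these components account for the
reflection.

Counting the points of $X$ we get the following consequence.

\begin{Corollary}
If $N\ge2r+3$ then the dual code of $\C_r$ has dimension
$\frac{q^N-1}{q-1}-\tr(A^t)$. In particular, this dimension does not
depend on the type of $Q$.
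\end{Corollary}

For example, for $q=2$ and $r=4$ this number is $\binom N2+\binom N3$.
It exceeds by one the dimension of the space of cubic polynomial
functions without constant term on the points of $X$. So in general the
dual code is larger than the restriction of the dual of Hamada's code.

Two orthogonal cases are not settled here: maximal subspaces of
hyperbolic quadrics ($N=2r$) and of parabolic quadrics in odd
characteristic ($N=2r+1$). Apart from $H(3,q^2)$, Hermitian spaces are
not treated either.

\medskip

Section 1 deals with divided powers of $Q$ in the truncated polynomial
algebra. In Section 2 they are used to split off a direct summand of the
Frobenius push-forward and to find its generators. Section 3 relates
this summand to the code $\C_r$. Dimensions are computed in Section 4,
which completes the proof of Theorem \ref{main}.

\section{Divided powers of a quadratic form}

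In Sections 1 and 2 the field $k$ is any perfect field of characteristic
$p$. Our constructions commute with extensions of perfect fields, so we
assume that $k$ is algebraically closed whenever we choose normal forms.
Let $S$ be the polynomial ring of $V$ and let $I\subset S$ be the ideal
generated by $p$-th powers of linear forms. The algebra $\bar S=S/I$ is
Gorenstein with socle in degree $2D$, and $\dim\bar S_i=d_i$.

\subsection{Divided powers via Witt vectors}

A Witt vector $(w_0,w_1,\dots)\in W(S)$ is \emph{homogeneous of degree
$e$} if $w_j\in S_{ep^j}$ for all $j$. Write $Q=\sum c_{il}x_ix_l$.
Choose lifts $\hat c_{il}\in W(k)$ and lifts $\hat x_i\in W(S)$
homogeneous of degree $1$, and set
$$\sum\hat c_{il}\hat x_i\hat x_l=(Q,\Delta_1,\Delta_2,\dots),\qquad
\Delta_j\in S_{2p^j}.$$
Give weight $1$ to $p$-th powers of linear forms and weight $p^{j-1}$ to
$\Delta_j$. Let $J_l$ be the ideal generated by products of these
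elements of total weight at least $l$. Thus $J_l=S$ for $l\le0$.

\begin{Lemma}\label{witt}
The ideals $J_l$ and the classes of $\Delta_j$ in $\bar S$ depend only on
$Q$. Restriction to a subspace of $V$ maps $J_l$ onto the corresponding
ideal of the subspace.
\end{Lemma}

\begin{proof}
The Witt polynomials are isobaric, so the conditions $w_j\in I^{p^j}$
and $w_j\in J_{p^j}$, $j\ge0$, define ideals $W_I\subset W_J$ of $W(S)$.
Let $\mathrm F$ and $\mathrm V$ be the Frobenius and the Verschiebung. If
$y$ is homogeneous of positive degree then $\mathrm Fy\in W_I$. Changing
one lift changes the above sum by an element
$\mathrm Vw\cdot y=\mathrm V(w\cdot\mathrm Fy)$ with $y$ homogeneous of
degree $1$ or $2$. Hence $(\Delta_1,\Delta_2,\dots)\in W_J$ changes by an
element of $W_I$. So the new $\Delta_j$ lies in $J_{p^{j-1}}$ and agrees
with the old one modulo $I$. By symmetry the ideals $J_l$ do not change.
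A change of coordinates, lifted to $\GL_N(W(k))$, amounts to a change of
lifts. For the last assertion take a coordinate subspace and
Teichm\"uller lifts.
\end{proof}

For $l=\sum l_jp^j$ with $0\le l_j<p$ put
$\Delta^{[l]}=\prod\Delta_{j+1}^{l_j}\in S_{2pl}$. Since
$\Delta_j^p\in I^{2p^j}$, we have
\begin{equation}\label{J}
J_l=IJ_{l-1}+\Delta^{[l]}S+J_{l+1}\qquad(l\ge0).
\end{equation}

Coordinates are \emph{standard} if $Q$ is a sum of terms $x_iy_i$ and,
for odd $p$, of terms $w_i^2$, in disjoint variables. In such coordinates
we always take Teichm\"uller lifts. In the truncated polynomial algebra
over $\ZZ_{(p)}$ the element $Q^i$ is divisible by $i!$. Let
$Q^{(i)}\in\bar S$ be the reduction of $Q^i/i!$.

In the same algebra the ghost components of $(Q,\Delta_1,\dots)$ are
$Q,0,0,\dots$, so $p^j\Delta_j=-\sum_{i<j}p^i\Delta_i^{p^{j-i}}$, where
$\Delta_0=Q$. By induction $\Delta_j=c_jQ^{p^j}$ with
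$v_p(c_j)=-(p^j-1)/(p-1)=-v_p(p^j!)$, because the term with $i=j-1$ has
strictly smallest valuation. Therefore in $\bar S$
\begin{equation}\label{pd}
Q^i\Delta^{[l]}\in k^*\cdot Q^{(pl+i)}\qquad(0\le i<p).
\end{equation}
In particular, up to non-zero scalars the $Q^{(i)}$ do not depend on
coordinates. We set
$$H=\bar S/(Q^{(i)}:i\ge1)=S/(QS+J_1).$$

\subsection{Divided powers via representations of $\SL_2$}

As in \cite{HM}, we decompose $\bar S$ into tensor products of Jordan
blocks. Let $\nabla_a$ be the $\SL_2$-module of forms of degree $a$ in
variables $u,v$ of weights $1,-1$. Let $E=u\partial_v$ and let $E^{(i)}$
be its divided powers. For $0\le a<p$ the map
\begin{equation}\label{id}
u^{a-j}v^j\mapsto y^{a-j}(-\partial_x)^jx^{p-1}=j!\,x^{p-1-j}y^{a-j}
\end{equation}
identifies $\nabla_a$ with the part of $k[x,y]/(x^p,y^p)$ where
$\deg_x-\deg_y=p-1-a$, and $E$ becomes multiplication by $xy$. For
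$\deg_x<\deg_y$ we interchange $x$ and $y$. Similarly, for odd $p$ the
even and odd parts of $k[w]/(w^p)$ are $\nabla_{(p-1)/2}$ and
$\nabla_{(p-3)/2}$, with $E=w^2$. So $\bar S$ is a direct sum of
$\SL_2$-modules $B=\bigotimes\nabla_{a_i}$ with $a_i<p$, which we call
\emph{blocks}. The space $\bar S_d$ has weight $d-D$ and $E^{(i)}$ acts as
multiplication by $Q^{(i)}$.

We view $B$ as a space of polynomials in pairs of variables $u_i,v_i$.
A \emph{bracket monomial of order $j$} is a product of brackets
$u_iv_l-v_iu_l$ and of a monomial that has degree $j$ in the variables
$v_i$. It is killed by $E^{(i)}$ for $i>j$. Let $B_\ell$ be the span of
the bracket monomials in $B$ whose monomial factor has total degree at
most $\ell$. By the straightening law \cite{DEP}, which holds in every
characteristic, $B_\ell/B_{\ell-1}$ is a direct sum of copies of
$\nabla_\ell$.

\begin{Lemma}\label{basis}
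Let $s\ge1$ and let $h$ run over homogeneous elements of $\bar S^s$ whose
classes form a basis of $H^s$. Then the elements $Q^{(i)}h$ with
$0\le i\le D-\deg h$ form a basis of $\bar S^s$.
\end{Lemma}

\begin{proof}
Blocks are self-dual, as $a_i<p$. So $\bar S^s$ has a decreasing
filtration $G^\ell$, $\ell\ge0$, in which $G^\ell/G^{\ell+1}$ is a sum of
Weyl modules $\nabla_\ell^*$. Each of them has a basis $E^{(i)}h$,
$0\le i\le\ell$, with $h$ of weight $-\ell$. It follows that $G^\ell$ is
spanned by the $Q^{(i)}f$ with $\deg f\le D-\ell$. Hence the lowest
weight space of $G^\ell/G^{\ell+1}$ is $H^s_{D-\ell}$, and $H$ vanishes in
degrees above $D$.
\end{proof}

Thus in degrees at most $D$ the algebra $\bar S$ is free over the divided
power algebra on $Q$, and $\dim H_i=d_i-d_{i-2}$. Moreover, expanding $f$
in the above basis and using $Q^eQ^{(i)}=(i+1)\cdots(i+e)Q^{(i+e)}$ we get
\begin{equation}\label{colon}
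0<e<p,\quad\deg f\le D-e,\quad Q^ef=0\quad\Longrightarrow\quad
f\in Q^{p-e}\bar S.
\end{equation}
For odd $p$ this implication is due to Langer \cite{La}, and the second
part of the next lemma is a form of its extension to matrix
factorizations in \cite[Section 5]{Ac}.

\begin{Lemma}\label{mf}
Let $\varphi,\psi$ be $s\times s$ matrices of linear forms with
$\varphi\psi=\psi\varphi=Q$.
\begin{enumerate}
\item If $h\in H^s$ has degree at most $D-2$ and $\psi h=0$ then
$h\in\varphi H^s$. In these degrees the Hilbert series of
$H^s/\varphi H^s$ agrees with $s(1-z)\sum d_iz^i$.
\item If $g\in\bar S^s\setminus\varphi\bar S^s$ is homogeneous and
$Q^{p-1}\psi g=0$ then $D-p<\deg g\le D$. This holds also for
$(\varphi,\psi)=(Q,1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Lift $h$ to $\bar S^s$ and write $\psi h=\sum_{i\ge1}Q^{(i)}f_i$. Then
$Q(h-\varphi f_1)\in\sum_{i\ge2}Q^{(i)}\bar S^s$, and freeness gives
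$h=\varphi f_1$ in $H^s$. So the periodic complex given by $\varphi,\psi$
is exact in this range, and the Hilbert series of the cokernel is that of
$H^s$ divided by $1+z$.

(2) Suppose that $\deg g\le D-p$. By (\ref{colon}) we have $\psi g=Qg'$, so
$Q(g-\varphi g')=0$. Using (\ref{colon}) again,
$g-\varphi g'\in Q^{p-1}\bar S^s\subset\varphi\bar S^s$, a contradiction.

By Gorenstein duality the upper bound says that if $\varphi^Tf=0$ and
$\deg f<D$ then $f\in Q^{p-1}\psi^T\bar S^s$. Now $Qf=0$, so $f=Q^{p-1}f'$
with $Q^{p-1}\varphi^Tf'=0$ and $\deg f'\le D-p$. The lower bound for the
pair $(\psi^T,\varphi^T)$ gives $f'\in\psi^T\bar S^s$. For the pair $(Q,1)$
both bounds follow in the same way from one application of (\ref{colon}).
\end{proof}

If $\ti V$ is another quadratic space, we mark the objects attached to it
with a tilde.

\begin{Lemma}\label{span}
Let $\ti V=V\perp V'$ be non-degenerate and fix any standard coordinates
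on $\ti V$. Let $g\in\bar S_d$ and $i\ge\max(0,\ti D-d)$. Assume that
$Q^{(j)}g=0$ whenever $j>i$ and $p\mid j+1$. Then modulo $Q$ the element
$g$ is the restriction of a linear combination of bracket monomials on
$\ti V$ of order at most $i$.
\end{Lemma}

\begin{proof}
First let $V=\ti V$. We can assume that $g$ lies in a block $B$. Take the
least $\ell$ with $g\in B_\ell$ and write $d-D=\ell-2j$. If $j\le i$ we are
done. Otherwise the image of $g$ in $B_\ell/B_{\ell-1}$ has components
proportional to $u^{\ell-j}v^j$, so $E^{(j)}g\ne0$ and $p\nmid j+1$. Since
$\ell-j=d-D+j>0$, this image lies in the image of $E$. Subtracting an
element of $QB_\ell$ we decrease $\ell$. The hypothesis is preserved,
because $QQ^{(j)}=0$ when $p\mid j+1$.

In general, by the first case we can assume that $g$ is a bracket monomial
on $V$ of order $j\le i$. Its monomial factor has degree $d-D+j$ in the
variables $u_l$. Take standard coordinates on $V'$. The constant $1$ on
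$V'$ is a multiple of a monomial of degree $\ti D-D$ in new variables
$v'_n$. On its block, restriction to $0\in V'$ is, up to a scalar, the
substitution $u'_n=0$, $v'_n=1$. In $g\cdot1$ replace as many products
$u_lv'_n$ as possible by brackets $u_lv'_n-v_lu'_n$. The result $\ti g$
restricts to $g$ and has order $\max(j,\ti D-d)\le i$. So $\ti g$ is killed
by all divided powers of $\ti Q$ of index greater than $i$. This property
does not depend on coordinates, and we apply the first case to $\ti g$.
\end{proof}

\subsection{Harmonic polynomials}\label{harm}

Let $b\ge1$ and let $\ti V$ have dimension $2m=2b+4$, with
$\ti Q=\sum_{i=1}^mx_iy_i$. The commuting operators
$$Y_{il}=y_i\partial_{x_l}-y_l\partial_{x_i}$$
span the Lie algebra $\uu$ of the unipotent radical $U$ of a maximal
parabolic subgroup of $\mathrm{SO}(\ti V)$. Let $P_d\subset\ti S_d$ be the
$\uu$-module generated by $k[x]_d$. For $0\le e,a\le b$ set
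$$P(e,a)=\begin{cases}\ti S_{b-e}\cdot P_{pa-b}&\text{if }pa\ge b,\\
\ti S_{pa-e}&\text{if }pa<b.\end{cases}$$

\begin{Lemma}\label{P}
Over the algebraic closure of $k$, the space $P(e,a)$ is the span of all
$\mathrm O(\ti V)$-translates of monomials of degree $pa-e$ and of
$y$-degree at most $b-e$. If $a\ge1$ then $\ell^pP(e,a-1)\subset P(e,a)$ for
every linear form $\ell$.
\end{Lemma}

\begin{proof}
Let $0\le d\le b(p-1)$ and let $\mathfrak g$ be the Lie algebra of
$\mathrm O(\ti V)$. The parabolic subalgebra opposite to $\uu$ preserves
$k[x]_d$, so $P_d$ is the $\mathfrak g$-module generated by $k[x]_d$. In
particular it is stable under $\GL_m$. Take a monomial $f$ of degree $d$ in
$x_1,\dots,x_b$ with all exponents less than $p$. Any monomial of $k[x]_d$
is reached from $f$ by operators $x_i\partial_{x_l}$ that lower only
exponents in $[1,p-1]$. So $f$ generates $P_d$ over $\mathfrak g$, and $P_d$
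is also stable under the reflection interchanging $x_m$ and $y_m$. This
reflection and $\GL_m$ generate $\mathrm O(\ti V)$. Hence $P_d$ is the span
of the translates of $k[x]_d$, and the first assertion follows.

By invariance it suffices to check the second assertion for $\ell=x_i$. If
$p(a-1)\ge b$, it holds because $x_i^p$ commutes with $\uu$. Otherwise the
elements of $P(e,a-1)$ have degree less than $b-e$, and we use the first
assertion.
\end{proof}

\section{Direct summands of Frobenius push-forwards}

Let $N\ge4$, $n=N-2$ and $R=S/(Q)$, with irrelevant ideal $\m$. Modules are
graded and $\Hom$ denotes homomorphisms of degree zero. We write $M^\vee$
for the graded $R$-dual of $M$. Let $\CM_e$ be the category of maximal
Cohen--Macaulay $R$-modules generated in degrees $0,\dots,e$.

We use the following facts from \cite{BEH}, valid over an algebraically
closed field of any characteristic. An indecomposable maximal
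Cohen--Macaulay module is generated in a single degree $e$. It is either
$R(-e)$ or a \emph{spinor module}, the cokernel of
$\varphi:S(-e-1)^s\to S(-e)^s$ for a pair $(\varphi,\psi)$ as in Lemma
\ref{mf}. In each degree there is one spinor module if $N$ is odd and there
are two if $N$ is even. Their endomorphisms are scalars, and there are no
non-zero maps between two different ones of the same degree. Every map
between spinor modules of different degrees factors through a free module.
The first syzygy of a spinor module of degree $e$ is a spinor module of
degree $e+1$.

Put $w_M(z)=(1-z)^N\sum\dim M_i\,z^i$. For the above modules it equals
$z^e(1-z^2)$ and $sz^e(1-z)$, and $w_{M^\vee}(z)=-z^2w_M(1/z)$.

Let $F_*M=\bigoplus_aM_{pa}$, with $M_{pa}$ in degree $a$ and with $f\in R$
acting as $f^p$. This functor is exact and preserves maximal
Cohen--Macaulay modules. The polynomial $w_{F_*M}$ is the image of $w_M$
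under the linear map $z^i\mapsto\sum_jd_{pj-i}z^j$.

Let $\kappa_S:S\to S$ be the $p^{-1}$-linear map sending
$\prod x_i^{pa_i+p-1}$ to $\prod x_i^{a_i}$ and killing all other monomials.
Then $\kappa(g)=\kappa_S(Q^{p-1}g)$ is the trace of the Frobenius morphism
of $R$. By duality for finite morphisms, $\phi\mapsto\kappa\phi$ is a
bijection
$$(M^\vee)_{n(p-1)-pa}\to\Hom(F_*M,R(-a)).$$
For an integer $b$ we define
$$T_bM=\bigcap_{a\in\ZZ}\ \bigcap_{\phi\in(J_{b+1-a}M^\vee)_{n(p-1)-pa}}
\ker\kappa\phi\ \subset\ F_*M.$$
This is an additive subfunctor of $F_*$, and $T_b\subset T_{b+1}$. It does
not depend on coordinates, by Lemma \ref{witt} and because $\kappa$ is
unique up to a scalar. Let $\mathsf A_b$ be the linear map given by
$$\mathsf A_b(z^i)=\sum_jd_{pj-i}\,z^{\min(j,\,2b+4-j)}.$$

\begin{Proposition}\label{split}
Let $b\ge N/2-1$ and $M\in\CM_{b+2}$. Then $F_*M/T_bM$ is free, so that
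$T_bM$ is a direct summand of $F_*M$, and $w_{T_bM}=\mathsf A_bw_M$. The
functor $T_b$ preserves short exact sequences in $\CM_{b+2}$.
\end{Proposition}

\begin{proof}
We can assume that $M$ is the cokernel of $\varphi$, generated in degree
$e\le b+2$, where $(\varphi,\psi)$ is linear or equal to $(Q,1)$. Then
$M^\vee\subset R(e)^s$ is the image of $\psi^T$, which is isomorphic to the
cokernel of $\varphi^T$. Let $h$ run over homogeneous lifts of a basis of
$H^s/\varphi^TH^s$. The elements $\phi_h=\psi^Th$ give a basis of
$M^\vee/J_1M^\vee$.

The maps defining $T_bM$ form a submodule of $(F_*M)^\vee$, as
$\ell\kappa\phi=\kappa\ell^p\phi$. By repeated use of (\ref{J}) and of
$\Delta^{[l]}J_1\subset J_{l+1}$, this submodule is generated by the maps
\begin{equation}\label{gens}
\kappa\Delta^{[l]}\phi_h:F_*M\to R(2l-j),\qquad
\deg\phi_h=n(p-1)-pj,\quad0\le l\le j-b-1.
\end{equation}
The entries of such a vector $\phi_h$ have degree $d=n(p-1)-pj+e$, and
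$$d+pl+p-1\le(n-b)(p-1)+1\le D.$$
In particular $d\le D-1$, so these $\phi_h$ are linearly independent in
$H^s$ by Lemma \ref{mf} (1). By Lemma \ref{basis} and (\ref{pd}) the vectors
$Q^{p-1}\Delta^{[l]}\phi_h$ are linearly independent in $\bar S^s$. The
constant term of $\kappa\phi(g)$ is the $p$-th root of the socle coefficient
of $Q^{p-1}\phi\cdot g$ in $\bar S$, and the socle pairing is perfect. So by
Nakayama's lemma the maps (\ref{gens}) define a surjection
$F_*M\to\bigoplus R(2l-j)$. Its kernel is $T_bM$.

Write $w_{F_*M}=\sum v_iz^i$. For $j\ge b+1$, Lemmas \ref{basis} and
\ref{mf} show that the number of $h$ in (\ref{gens}) is the coefficient of
$z^{n(p-1)-pj}$ in $w_{M^\vee}(z)\sum d_iz^i$. As $d_i=d_{2D-i}$, this is
$-v_{j+2}$. Hence
$$w_{F_*M}-w_{T_bM}=-\sum_{j\ge b+1}v_{j+2}\sum_{l=0}^{j-b-1}z^{j-2l}(1-z^2)
=\sum_{i>b+2}v_i(z^i-z^{2b+4-i}),$$
which is the required formula.

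If $0\to M'\to M\to M''\to0$ is exact in $\CM_{b+2}$ then $M^\vee\to M'^\vee$
is surjective, so $T_bM'=F_*M'\cap T_bM$. Additivity of $\mathsf A_bw_M$ now
shows that $T_bM\to T_bM''$ is surjective.
\end{proof}

The first assertion of the next proposition is known from the
decompositions in \cite{La,Ac}.

\begin{Proposition}\label{degrees}
Let $M$ be an indecomposable maximal Cohen--Macaulay module generated in
degree $e$. If a spinor module of degree $a$ is a direct summand of $F_*M$
then $D-p<pa-e\le D$. For $b\ge N/2-1$ we have
$$T_b\CM_{b+2}\subset\CM_{b+1},\qquad T_b\CM_b\subset\CM_b,$$
and for $b>N/2-1$ also $T_b\CM_{b+1}\subset\CM_b$.
\end{Proposition}

\begin{proof}
A generator $g\in M_{pa}$ of the spinor summand does not lie in $IM$ and is
killed by every map $F_*M\to R(-a)$. So $Q^{p-1}\psi g=0$ in $\bar S^s$, and
Lemma \ref{mf} (2) applies. Next, every map $F_*M\to R(-a)$ with $a>b$ kills
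the direct summand $T_bM$, so $T_bM$ has no free summand of degree above
$b$. For its spinor summands we have $pa\le D+e\le(b+1)(p-1)+e$, and the
second inequality is strict if $b>N/2-1$. This gives the three inclusions.
\end{proof}

\begin{Theorem}\label{generators}
Let $b\ge N/2-1$ and let $V$ be a non-degenerate subspace of the space
$\ti V$ of Subsection \ref{harm}. Then for $0\le e,a\le b$ the subspace
$(T_bR(-e))_a\subset R_{pa-e}$ is the image of $P(e,a)$.
\end{Theorem}

\begin{proof}
Let $g$ be a monomial on $\ti V$ of degree $pa-e$ and of $y$-degree at most
$b-e$. Consider a map
$\ti\kappa\ti\Delta^{[l]}f:F_*\ti R(-e)\to\ti R(-a')$ with $l\ge b+1-a'$. The
polynomial $\ti Q^{p-1}\ti\Delta^{[l]}$ is homogeneous of degree $pl+p-1$ in
$x$. So every monomial in $\ti\kappa(\ti\Delta^{[l]}fg)$ has $x$-degree at
least
$$\frac{pl+p-1+pa-b-(b+2)(p-1)}p=l+a-b-1+\frac1p>a-a'.$$
As the total degree is $a-a'$, this polynomial is zero. By (\ref{J}) we get
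$g\in T_b\ti R(-e)$. The latter space is $\mathrm O(\ti V)$-stable, so it
contains $P(e,a)$ by Lemma \ref{P}.

If $V$ is cut out by coordinates $w_i$, then
$\kappa(f|_V)=\ti\kappa(f\prod w_i^{p-1})|_V$ in these coordinates. Since
$\ti J_l$ maps onto $J_l$, restriction sends $T_b\ti R(-e)$ into $T_bR(-e)$.
This proves one inclusion.

Conversely, let $g\in(T_bR(-e))_a$. Set $d=pa-e$ and $i=p(b+2-a)-2$, so that
$d-\ti D+i=b-e\ge0$. As $g$ is killed by the defining maps with target
$R(-a)$, we have $Q^{(pl+p-1)}g=0$ in $\bar S$ for all $l\ge b+1-a$. So Lemma
\ref{span} applies. In a bracket monomial on $\ti V$ of degree $d$ and of
order at most $i$, the monomial factor has degree at most $b-e$ in the
variables $u_l$. After interchanging some $x_l$ with $y_l$ we can use
(\ref{id}) in every factor, and then brackets act as the operators
$\pm Y_{ll'}$. So by Lemma \ref{P} this bracket monomial lifts to $P(e,a)$.

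Subtracting from $g$ an element in the image of $P(e,a)$, we can therefore
assume that $g\in\m F_*R(-e)$. Since $T_bR(-e)$ is a direct summand, $g$ is
then a sum of elements $\ell^pg'$ with $g'\in(T_bR(-e))_{a-1}$. We conclude by
induction on $a$ and Lemma \ref{P}.
\end{proof}

\section{Codes of totally singular subspaces}

From now on $k=\FF_q$, $N\ge4$ and $b=N-r-2$, where $r\ge0$ and $N\ge2r+2$.
The last inequality means that $b\ge N/2-1$. Let $Z\subset V$ be the set of
zeros of $Q$, including the origin. For a subspace $W\subset V$ let
$1_W\in k^Z$ be the characteristic function of $Z\cap W$. Let $\C_r$ be the
span of the $1_L$ for totally singular $r$-spaces $L$. If $r\ge1$, the value
of an element of $\C_r$ at the origin is the sum of its values at the points
of $X$. So $\dim\C_r=\rk_r(Q)$.

Let $\D_b\subset k^Z$ be the span of the functions
\begin{equation}\label{chain}
g_0g_1^p\cdots g_{t-1}^{p^{t-1}},\qquad g_j\in(T_bR(-a_j))_{a_{j+1}},\quad
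0\le a_j\le b,\quad a_t=a_0.
\end{equation}
It is stable under $p$-th powers. By Propositions \ref{split} and
\ref{degrees}, the module $T_b^jR(-a_0)$ has a minimal free cover in $\CM_b$,
and this cover stays surjective after applying $T_b$. By induction on $j$ we
see that
\begin{equation}\label{D}
\D_b=\text{the image in $k^Z$ of }\bigoplus_{0\le a\le b}(T_b^tR(-a))_a
\subset\bigoplus_aR_{a(q-1)}.
\end{equation}

The next lemma is a variant of the argument with shift operators in
\cite{CSX1}. We write $B^{(j)}$ for the $j$-th Frobenius twist of a module
$B$.

\begin{Lemma}\label{shift}
Let $B=\bigoplus_{i\ge0}B^i$ be a finite dimensional rational $U$-module on
which the divided powers $Y_{ll'}^{(e)}$ raise the degree by $e$. Assume that
$B^{i+1}=\uu B^i$ for all $i$. Then $\bigotimes_{j=0}^{t-1}B^{(j)}$ is
generated by $\bigotimes(B^0)^{(j)}$ as a module over the finite group $U(k)$.
\end{Lemma}

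\begin{proof}
Filter the tensor product by the subspaces $G^i$ of total degree at least
$i$, and let $\mathfrak a$ be the augmentation ideal of the group algebra of
$U(k)$. For $Y=Y_{ll'}$ and $\zeta\in k$, the corresponding root element acts
as
$$\sum_{e_0,\dots,e_{t-1}}\zeta^{\sum e_jp^j}\,
Y^{(e_0)}\otimes\dots\otimes Y^{(e_{t-1})}.$$
Expand this in the basis $1,\zeta,\dots,\zeta^{q-1}$ of functions on $k$. The
coefficient of $\zeta^{p^j}$ comes from $\mathfrak a$. It is the sum of $Y$
acting on the $j$-th factor and of terms with $\sum e_j\ge2$. So
$G^{i+1}\subset\mathfrak aG^i+G^{i+2}$ for all $i$, and hence
$G^1\subset\mathfrak aG^0$. As $\mathfrak a$ is nilpotent, the lemma follows.
\end{proof}

\begin{Proposition}\label{code}
The space $\D_b$ is spanned by the functions $1_W$, where $W$ has dimension
$r+2$ and contains a totally singular $r$-space.
\end{Proposition}

\begin{proof}
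Gaussian binomial coefficients are congruent to $1$ modulo $p$. So if
$L\subset W'$ and $\dim W'>r+2$, then $1_{W'}$ is the sum of the $1_W$ with
$L\subset W\subset W'$ and $\dim W=r+2$. Thus we can allow all $W$ of
codimension at most $b$.

Given a totally singular $r$-space $L$, write $V=(L\oplus L')\perp V'$ with
$L'$ totally singular. The space $\ti V=V\perp(V',-Q)$ is hyperbolic of
dimension $2b+4$. The sum $\ti L$ of $L$ and the diagonal of $V'\oplus V'$ is
a maximal totally singular subspace with $\ti L\cap V=L$. Choose hyperbolic
coordinates with $\ti L=\{x=0\}$.

If $W\supset L$ has codimension $b$, then $1_W=\prod_{i=1}^b(1-\ell_i^{q-1})$
with linear forms $\ell_i$ in $x$. Each term of this product is
$\pm\prod g^{p^j}$ with $g\in k[x]_{a(p-1)}\subset P(a,a)$ and $a\le b$. So
$1_W\in\D_b$ by Theorem \ref{generators}.

Conversely, by the same theorem it suffices to consider products
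(\ref{chain}) on $\ti V$ with $g_j\in P(a_j,a_{j+1})$. We read indices modulo
$t$. If $a_j<b$ and $\deg g_j>0$, then $g_j$ is a sum of elements $\ell g_j'$
with $g_j'\in P(a_j+1,a_{j+1})$. We can remove $\ell$ from $g_j$ and multiply
$g_{j-1}$ by $\ell^p$ without changing the function. By Lemma \ref{P} this
increases $a_j$ by one. When no such step is possible, $a_j<b$ implies
$a_j=pa_{j+1}$. So either the function is constant or all $a_j$ equal $b$.

In the latter case $g_j\in P_{b(p-1)}$. Lemma \ref{shift} applies to this
module, graded by the degree in $y$. So our function is a combination of
$U(k)$-translates of products in which all $g_j$ are monomials in $x$. Such a
product splits into $b$ factors $\prod_jf_j^{p^j}$, with monomials $f_j$ of
degree $p-1$. By Lucas's theorem each factor occurs with a non-zero
coefficient in $(\sum\zeta_ix_i)^{q-1}$. Varying $\zeta_i\in k$, we see that it
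is a combination of powers $\ell^{q-1}$ of linear forms in $x$.

Hence our function is a combination of characteristic functions of subspaces
of $\ti V$ that have codimension at most $b$ and contain a maximal totally
singular subspace. Any maximal totally singular subspace meets $V$ in
dimension at least $r$, and the proposition follows.
\end{proof}

\begin{Corollary}\label{C=D}
We have $\C_r=\D_b$ unless $N=2r+2$ and $Q$ is hyperbolic. In that case $\C_r$
is spanned by $\D_b$ and the functions $1_{L'}$ for maximal totally singular
subspaces $L'$.
\end{Corollary}

\noindent Here, and in Corollaries \ref{c1}, \ref{c2} and \ref{c3}, we assume
that $r\ge1$.

\begin{proof}
Let $L\subset W$ be as above. Then $1_W=\sum1_{W'}$, the sum being over the
$q+1$ subspaces $W'$ strictly between $L$ and $W$. If $W'\subset L^\perp$ then
$Z\cap W'$ is $L$ or $W'$, and $1_{W'}\in\C_r$. Otherwise $Z\cap W'$ is a union
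of two $r$-spaces meeting in $L\cap W'^\perp$, so
$1_{W'}\equiv-1_{L\cap W'^\perp}$ modulo $\C_r$. According to the rank of
$W/L\to L^*$, these hyperplanes of $L$ form a pencil, or they are $q$ copies
of one hyperplane, or they do not occur. The sum of their characteristic
functions is $1_L$ or $0$. So $\D_b\subset\C_r$.

If $L^\perp/L$ contains an anisotropic plane $W/L$, then $1_L=1_W\in\D_b$. This
fails only when $L^\perp/L$ is a hyperbolic plane. Then
$1_L=1_{L_+}+1_{L_-}-1_{L^\perp}$, where $L_\pm$ are the two maximal totally
singular subspaces containing $L$.
\end{proof}

\section{Computation of $p$-ranks}

\subsection{A trace formula}

We need one way to produce relations between functions and one way to
separate them. Let $\T\subset F_*^t$ be a composition of $t$ of the functors
$T_i$. A linear form $\ell$ gives a map $R(-a)\to R(1-a)$, and $\ell^qg$ and
$\ell g$ define the same function. Hence, as spaces of functions on $Z$,
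\begin{equation}\label{lower}
(\m\T R(-a))_a\subset(\T R(1-a))_{a-1}.
\end{equation}
The next lemma is an elementary form of the trace formula for Frobenius
(cf.\ \cite{Fu}).

\begin{Lemma}\label{functional}
Let $M$ be a finitely generated module and $\pi\in\Hom(F_*^tM,M)$. For
$g\in R_{a(q-1)}$ let $\lambda_\pi(g)$ be the trace of $u\mapsto\pi(gu)$ on
$M_a$. Then the linear form $\lambda_\pi$ on $\bigoplus_aR_{a(q-1)}$ factors
through the image of this space in $k^Z$.
\end{Lemma}

\begin{proof}
The kernel of the map to $k^Z$ is spanned by the elements $\ell^qf-\ell f$
with $f\in R_{a(q-1)-1}$. Define $\theta:M_{a+1}\to M_a$ by
$\theta(u)=\pi(fu)$. Then
$\lambda_\pi(\ell^qf)=\tr(\ell\theta)=\tr(\theta\ell)=\lambda_\pi(\ell f)$.
\end{proof}

Define $\D_b'$ as in (\ref{D}), but with $0\le a\le b+1$. If $b>N/2-1$ then
$T_b^tR(-b-1)\in\CM_b$, so $\D_b'=\D_b$ by (\ref{lower}).

\begin{Proposition}\label{trace}
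We have $\dim\D_b'=\tr(A^t)-q^{N-1}+\epsilon q^{N/2-1}$.
\end{Proposition}

\begin{proof}
Let $\mathsf A_b$ act on polynomials of degree at most $N$. Its image
consists of polynomials of degree at most $b+2=c$, so
$\tr\mathsf A_b^t=\tr A^t$. The number $q^{N-1}-\epsilon q^{N/2-1}$ counts the
rational points of $\PP(V)\setminus X$.

We use descending induction on $b$, starting with $b=n$. Here
$\tr\mathsf A_n^t$ is the number of monomials with exponents less than $q$
and degree divisible by $q-1$, which is $|\PP(V)(k)|+1$. The origin and every
singular $1$-space have the form $Z\cap W$ with $\dim W=2$. So by Proposition
\ref{code} the space $\D_n'=\D_n$ consists of all $k^*$-invariant functions on
$Z$, and it has dimension $|X(k)|+1$, as required.

Now let $b<n$. For $\mathbf b=(b_1,\dots,b_t)\in\{b,b+1\}^t$ let
$\D(\mathbf b)$ be the span of the products (\ref{chain}) with
$g_j\in(T_{b_{j+1}}R(-a_j))_{a_{j+1}}$ and $0\le a_j\le b+1$. Both $T_b$ and
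$T_{b+1}$ preserve $\CM_{b+1}$. So, as in (\ref{D}), this is the image of
$\bigoplus_{a\le b+1}(T_{b_t}\cdots T_{b_1}R(-a))_a$. The two constant words
give $\D_{b+1}=\D_{b+1}'$ and $\D_b'$. It suffices to show that
$$\dim\D(\mathbf b)-\tr(\mathsf A_{b_t}\cdots\mathsf A_{b_1})$$
does not depend on $\mathbf b$. Taking $p$-th powers of functions shows that
it is invariant under cyclic permutations. So we need only compare a word
$\mathbf b$ with $b_t=b+1$ and the word $\mathbf b'$ obtained by changing $b_t$
to $b$.

For $0\le a\le b+1$ put $M^a=T_{b_{t-1}}\cdots T_{b_1}R(-a)$. By Propositions
\ref{split} and \ref{degrees},
$$T_{b+1}M^a/T_bM^a\simeq\bigoplus_{0\le a'\le b+1}R(-a')^{\nu_{aa'}}.$$
The image of $\mathsf A_{b+1}-\mathsf A_b$ lies in the span of the polynomials
$z^a(1-z^2)$, $0\le a\le b+1$. On this span the operator
$(\mathsf A_{b+1}-\mathsf A_b)\mathsf A_{b_{t-1}}\cdots\mathsf A_{b_1}$ has
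matrix $(\nu_{aa'})$. So its trace is $\sum\nu_{aa}$.

Lift the free generators of degree $a$ of the above quotient to elements
$g_{a,i}\in(T_{b+1}M^a)_a$, $1\le i\le\nu_{aa}$. By (\ref{lower}) and induction
on $a$, the functions $g_{a,i}$ span $\D(\mathbf b)/\D(\mathbf b')$. Since
$T_{b+1}M^a$ is a direct summand of $F_*^tR(-a)$, there are maps
$\pi_{a,i}:F_*^tR(-a)\to R(-a)$ that vanish on $T_bM^a$ and satisfy
$\pi_{a,i}(g_{a,i'})=\delta_{ii'}$. By functoriality, multiplication by
$u\in R_{a'-a}$ maps $T_bM^{a'}$ into $T_bM^a$. So $\lambda_{\pi_{a,i}}$
vanishes on $\D(\mathbf b')$. It also vanishes on $g_{a',i'}$ for $a'<a$, and it
takes the value $\delta_{ii'}$ on $g_{a,i'}$. Hence the $g_{a,i}$ form a basis
of $\D(\mathbf b)/\D(\mathbf b')$.
\end{proof}

Together with Corollary \ref{C=D} this gives the first case of Theorem
\ref{main}.

\begin{Corollary}\label{c1}
If $N\ge2r+3$ then $\rk_r(Q)=\tr(A^t)-q^{N-1}+\epsilon q^{N/2-1}$.
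\end{Corollary}

\subsection{Contribution of spinor modules}

Let $N=2m$ and $r=b=m-1$. We extend scalars to an algebraic closure $K$ of
$k$ without changing notation. Let $\Sigma_+,\Sigma_-$ be the spinor modules
of degree $m$. By Proposition \ref{degrees} and by symmetry,
$$T_b\Sigma_\pm\simeq\Sigma_\pm^{\mu_1}\oplus\Sigma_\mp^{\mu_2}\oplus
(\text{a free module in }\CM_b)$$
for some integers $\mu_1,\mu_2$.

\begin{Lemma}\label{mu}
We have $\mu_1+\mu_2=\gamma$ and $\mu_1-\mu_2=p^r$.
\end{Lemma}

\begin{proof}
The first equality follows by evaluating $w_{F_*\Sigma_+}$ at $z=-1$. The
$(-1)$-eigenspace of a reflection on $K_0(X)\otimes\mathbb Q$ is a line. It is
spanned by $[\Sigma_+]-[\Sigma_-]$ (see \cite{Sw}), and also by the difference
of the structure sheaves of two subspaces $\PP^r\subset X$ from different
families. The push-forward $F_*\mathcal O_{\PP^r}$ has rank $p^r$ on $\PP^r$,
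and the classes of smaller subspaces are invariant under the reflection. So
$F_*$ acts on this line by $p^r$.
\end{proof}

Let $\Phi$ be the $K$-linear endomorphism of $R$ that raises $k$-rational
elements to the $q$-th power. Let $\T M$ be $T_b^tM$ with $R$ acting through
$\Phi$. Then (\ref{D}), (\ref{lower}) and Lemma \ref{functional} extend
$K$-linearly, with $\Phi$ in place of $F^t$. The module $\T M$ is a twist of
$T_b^tM$ by a generator of the Galois group of $K/k$. This twist fixes
$\Sigma_\pm$ if $\epsilon=1$ and interchanges them if $\epsilon=-1$.

Write $[\Sigma_\pm,M]$ for the quotient of $\Hom(\Sigma_\pm,M)$ by the maps
that are not split injections. Its dimension is the multiplicity of
$\Sigma_\pm$ as a direct summand of $M$. Since $T_b$ preserves $\CM_b$, Lemma
\ref{mu} gives
\begin{equation}\label{loops}
\dim[\Sigma_\pm,\T\Sigma_\pm]=(\gamma^t+\epsilon q^r)/2.
\end{equation}
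A map $\phi:M\to\T M$ is a $\Phi$-linear endomorphism of $M$, so it acts on the
fibre of $M$ at every point of $Z$. Taking traces we get a function $\tr\phi$
on $Z$. For $\alpha:M\to M'$ and $\beta:M'\to\T M$ we have
$\tr(\beta\alpha)=\tr(\T(\alpha)\beta)$.

\begin{Proposition}\label{spinor}
The map $\phi\mapsto\tr\phi$ induces an isomorphism
$$[\Sigma_+,\T\Sigma_+]\oplus[\Sigma_-,\T\Sigma_-]\simeq\D_b'/\D_b.$$
\end{Proposition}

\begin{proof}
We regard $\sigma\in(\Sigma_\pm)_m$ as a map $R(-m)\to\Sigma_\pm$. Apply $\T$ to
the sequence
$$0\to\Sigma_\mp(-1)\to R(-m)^s\to\Sigma_\pm\to0.$$
The result is exact and its first term $M$ lies in $\CM_m$. Every map
$\Sigma_\mp(-1)\to M$ factors through a free module, so
$\Ext^1(\Sigma_\pm,M)=0$ in degree zero. Hence every
$\phi:\Sigma_\pm\to\T\Sigma_\pm$ is a sum of maps $\T(\sigma)\iota$ with
$\iota:\Sigma_\pm\to\T R(-m)$. The trace of such a map is the function
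$\iota(\sigma)\in\D_b'$. The module $\T R(-m)$ is a direct sum of copies of
$\Sigma_\pm$ and of a module in $\CM_b$. So by (\ref{lower}) these functions
span $\D_b'/\D_b$.

If $\phi$ is not split then it maps into a summand that lies in $\CM_b$, and so
it factors through a free module in $\CM_b$. Therefore $\tr\phi\in\D_b$.

Finally, let $\pi:\T\Sigma_+\to\Sigma_+$ be any map, extended by zero on a
complement of $\T\Sigma_+$ in $\Phi_*\Sigma_+$. Then $\lambda_\pi$ kills $\D_b$,
as $\Sigma_+$ vanishes in degrees at most $b$. Its value on $\iota(\sigma)$ is
the trace of the map $u\mapsto(\pi\T(u)\iota)(\sigma)$ on $(\Sigma_+)_m$. Here
$\pi\T(u)\iota$ is a scalar if $\iota$ is defined on $\Sigma_+$, and it is zero
if $\iota$ is defined on $\Sigma_-$. Thus
$\lambda_\pi(\tr\phi_++\tr\phi_-)=\pi\phi_+$ for
$\phi_\pm:\Sigma_\pm\to\T\Sigma_\pm$. The same holds for $\Sigma_-$, which
proves injectivity.
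\end{proof}

By Proposition \ref{trace} and (\ref{loops}), for both types of $Q$ we get
\begin{equation}\label{dimD}
\dim\D_b=\tr(A^t)-q^{N-1}-\gamma^t.
\end{equation}

\begin{Corollary}\label{c2}
If $N=2r+2$ and $Q$ is elliptic then $\rk_r(Q)=\tr(A^t)-q^{N-1}-\gamma^t$.
\end{Corollary}

It remains to consider $Q=\sum_{i=1}^mx_iy_i$. This form and the modules
$\Sigma_\pm$ are defined over $\FF_p$. So $\T=\T_1^t$, where $\T_1$ is the above
functor for $q=p$. We use $U$, $\uu$ and $Y_{il}$ as in Subsection \ref{harm},
now for $V$ itself.

The group $G=\mathrm{Spin}(V)$ acts on $\Sigma_\pm$, and the spaces
$(\Sigma_\pm)_m$ are the half-spin representations. Let $x_i$ have weight
$\varepsilon_i$ and put $\omega=\frac12\sum\varepsilon_i$. We choose the labels
so that $(\Sigma_+)_m$ has a highest weight vector $\sigma$ of weight $\omega$.
The spaces
$$\Theta'=[\Sigma_+,\T_1R(-m)],\qquad\Theta=[\Sigma_+,\T_1\Sigma_+]$$
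are rational $G$-modules, with $G$ acting on the source of a map through the
Frobenius morphism. By the proof of Proposition \ref{spinor}, composition
gives a surjection $(\Sigma_+)_m\otimes\Theta'\to\Theta$.

Put $f=\prod x_i^{p-1}$. For any $h$, every monomial of
$\kappa(\Delta^{[l]}hf)$ has $x$-degree greater than $l$. If $l\ge m-a$, this
exceeds the total degree $m-a$ of the value in $R(-a)$. So
$f\in(\T_1R(-m))_m$.

\begin{Lemma}\label{theta}
Modulo $\m\T_1R(-m)$ we have $f=\iota(\sigma)$ for some $\iota\in\Theta'$. Let
$\xi\in\Theta$ be the image of $\sigma\otimes\iota$ and let $\Theta_0$ be the
$\uu$-module generated by $\xi$. Then $\Theta_0$ is a $G$-submodule of
dimension $\mu$.
\end{Lemma}

\begin{proof}
The space $B$ of minimal generators of $\T_1R(-m)$ in degree $m$ embeds into
$(\bar S/Q\bar S)_D$, and
$$B\simeq\bigoplus_\pm[\Sigma_\pm,\T_1R(-m)]\otimes(\Sigma_\pm)_m^{(1)}.$$
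The coordinates of the weights of $\bar S$ have absolute value at most $p-1$.
So for the first tensor factors they have absolute value at most $p/2-1$. It
follows that $\Theta'\otimes\sigma$ is the sum of the weight spaces of $B$ with
all coordinates positive. This gives the first assertion, with $\iota$ of
weight $(p-2)\omega$. By Lemma \ref{span} with $V=\ti V$ and $i=0$, the elements
of $B$ are combinations of products of brackets. Hence $\iota$ generates
$\Theta'$ over $\uu$. If $p=2$ then $\Theta'$ has only the weight zero, so
$\Theta$ is a quotient of $(\Sigma_+)_m$ and $\Theta_0=\Theta$.

Let $p\ge5$. We can identify $(\Sigma_+)_m$ with the even part of the exterior
algebra on $\theta_1,\dots,\theta_m$, with $Y_{il}$ acting as
$\theta_i\theta_l$. The Pl\"ucker elements
$Y_{ij}Y_{hl}-Y_{ih}Y_{jl}+Y_{il}Y_{jh}$ act as zero on $S$, and hence on
$\Theta'$. On $(\Sigma_+)_m$ they act as $3\theta_i\theta_j\theta_h\theta_l$. So
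$\Theta/\uu\Theta$ is a quotient of $(\bigwedge^0\oplus\bigwedge^2)\otimes\iota$.

Suppose that the second summand survives. It is simple over the Levi subgroup.
So $\Theta$ has a non-zero coinvariant for the negative root vectors, of weight
$\lambda-\alpha$, where $\lambda=(p-1)\omega$ and
$\alpha=\varepsilon_{m-1}+\varepsilon_m$. The Casimir element acts on it by
$|\lambda-\alpha+\rho|^2-|\rho|^2$, where $\rho=(m-1,\dots,1,0)$. On the other
hand, as a module over the Lie algebra, $\Theta$ is a subquotient of a sum of
copies of $(\Sigma_+)_{pm}$. This space is a reduction of the irreducible
representation of highest weight $\lambda'=m(p-1)\varepsilon_1+\omega$. So the
Casimir element acts on $\Theta$ by $|\lambda'+\rho|^2-|\rho|^2$. Modulo $p$
the vectors $\lambda'+\rho$ and $\lambda+\rho$ have the same coordinates
$m-\frac32,\dots,\frac12,-\frac12$, up to order, while
$|\lambda-\alpha+\rho|^2\equiv|\lambda+\rho|^2+2$. This is a contradiction, so
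again $\Theta_0=\Theta$. Thus for $p\ne3$ we have $\dim\Theta_0=\mu_1=\mu$ by
Lemma \ref{mu}.

Let $p=3$. Summation over $\{(x,0):x\in\FF_p^m\}$ kills all polynomials of
degree less than $m(p-1)$, but it does not kill $f$. So $\xi\ne0$ by Proposition
\ref{spinor} for $q=p$. Now $\xi$ is a highest weight vector of weight
$2\omega$. The Weyl module of this weight is one of the two summands of
$\bigwedge^mV$, and it is simple in odd characteristic. As $2\omega$ is
restricted, it stays simple over the Lie algebra \cite[II.3.15]{Ja}. So it is
isomorphic to $\Theta_0$, and $\dim\Theta_0=\frac12\binom{2m}m=\mu$.
\end{proof}

The case $p=3$ is really exceptional: for $N=12$ we have $\mu_1=463$ and
$\mu=462$.

\begin{Corollary}\label{c3}
If $N=2r+2$ and $Q$ is hyperbolic then
$\rk_r(Q)=\tr(A^t)-q^{N-1}+2\mu^t-\gamma^t$.
\end{Corollary}

\begin{proof}
Let $L'=\{x=0\}$. By Proposition \ref{code}, the function
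$1_{L'}=\prod(1-x_i^{q-1})$ is congruent to $\pm\prod_jf^{p^j}$ modulo $\D_b$.
Over $\FF_p$ write $f=\iota(\sigma)+f'$ with $f'\in\m\T_1R(-m)$, and expand the
product. Every term with a factor $f'$ lies in $\D_b$. Indeed, after taking a
$p$-power we can assume that this factor is the last one, and then
(\ref{lower}) applies. The remaining term is the trace of the $t$-fold
composition of $\T_1(\sigma)\iota$.

Composition gives a $G(k)$-equivariant embedding
$\bigotimes_j\Theta^{(j)}\to[\Sigma_+,\T\Sigma_+]$. We have shown that under
Proposition \ref{spinor} the class of $1_{L'}$ corresponds to
$\pm\xi\otimes\dots\otimes\xi$. By Lemmas \ref{shift} and \ref{theta}, its
$G(k)$-translates span $\bigotimes_j\Theta_0^{(j)}$, which has dimension
$\mu^t$. These translates are the classes of the maximal subspaces in the family
of $L'$. By symmetry, the other family spans a subspace of the same dimension in
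$[\Sigma_-,\T\Sigma_-]$. So $\dim\C_r/\D_b=2\mu^t$ by Corollary \ref{C=D}, and
the assertion follows from (\ref{dimD}).
\end{proof}

\end{document}
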